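\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\ti}{\widetilde}
\newcommand{\ba}{\overline}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fe}{\mathfrak{e}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The 2D Zakharov system below the ground state]{Asymptotics below the ground state for the two-dimensional Zakharov system with radial symmetry}
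\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of the 2D Zakharov system with mass below that of the ground state and with arbitrary energy. The Schr\"odinger datum has finite variance, and the wave data carry an arbitrarily small power weight. We prove that the solution is asymptotically free outside a thin shell around the sound front, and that it scatters in the energy space if and only if no mass travels at exactly the speed of sound. Without the weight, scattering fails for arbitrarily small radial data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions to the 2D Zakharov system
\begin{equation}\label{Zak}
 \begin{cases} i\dot u+\Delta u=nu,\\ \ddot n-\Delta n=\Delta|u|^2,\end{cases}
\end{equation}
where $(u,n):\R^{1+2}\to\C\times\R$ and the ion sound speed has been scaled to $1$. We treat radial solutions and write $\dot n=-\dv(v\,x/|x|)$ with a radial scalar function $v$. The initial data are radial functions
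\[
 (u,n,v)(0)=(u_0,n_0,v_0)\in H^1(\R^2)\times L^2(\R^2)\times L^2(\R^2),
\]
and the conserved mass and energy are
\[
 M=\int_{\R^2}|u|^2dx,\qquad E=\int_{\R^2}|\na u|^2+\frac{n^2+v^2}{2}+n|u|^2\,dx.
\]
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and put $M_Q=\|Q\|_2^2$. By the sharp Gagliardo--Nirenberg inequality \cite{We}
\begin{equation}\label{GN}
 \|f\|_4^4\le 2M_Q^{-1}\|f\|_2^2\|\na f\|_2^2
\end{equation}
and the local theory \cite{BC,GTV}, solutions with $M<M_Q$ are global and bounded in the energy space. At $M=M_Q$ there is the standing wave $(e^{it}Q,-Q^2)$, and above it solutions can blow up \cite{GM}. We ask what the solutions with $M<M_Q$ do as $t\to\I$.

The system goes back to Zakharov's work \cite{Za} on Langmuir waves. In three dimensions, Guo and Nakanishi \cite{GN} proved that radial solutions of small energy scatter, as a first step toward the dynamics of large solutions. The radial dynamics was then classified below the ground state \cite{GNW} and slightly above it \cite{GN2}. For small data, the symmetry was replaced by weights in \cite{HPS} and by angular regularity in \cite{GLNW}. In four dimensions, scattering holds without symmetry for small data \cite{BGHN} and in the whole potential well of the ground state \cite{CN}. Much less is known in two dimensions. There are partial results on the final data problem \cite{GV2}, while for the initial value problem \cite{CN} lists even small data scattering, in any function space, as open. For the subsonic limit of \eqref{Zak}, the mass-critical cubic Schr\"odinger equation, radial solutions with $M<M_Q$ scatter by the theorem of Killip, Tao and Visan \cite{KTV}.

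There are three difficulties. First, a radial sound wave decays only like $t^{-1/2}$, so the Strichartz iteration of \cite{GN} is unavailable, and near the sound front $|x|=t$ the potential $n$ is not a perturbation. We use instead trace estimates along sound rays, which we derive from the conservation of momentum for data of any size. Second, a supersonic Schr\"odinger wave can emit sound and be scattered backward. Each dyadic time interval may amplify this process by a large factor, and the emitted sound enters the pseudo-conformal energy with the wrong sign. Our main observation is that both products of the process fall behind the incident wave. This allows an induction in $|x|-t$, starting from $+\I$, whose total cost is controlled by the conserved mass. Third, the mass near the origin behaves like a large solution of the mass-critical equation. We reduce this part to \cite{KTV} by a gauge transform.

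\begin{thm}\label{thm1}
Let $0<\sigma<1$, and let $(u_0,n_0,v_0)$ be radial with
\begin{equation}\label{data}
 \LR{x}u_0,\ \na u_0,\ \LR{x}^\sigma n_0,\ \LR{x}^\sigma v_0\in L^2(\R^2),\qquad M<M_Q.
\end{equation}
There are $\lambda,m_0>0$, depending only on $\sigma$, $M$ and an upper bound for $E$, such that the following holds with $\Gamma(t)=\{x:\,||x|-t|\le t^{1-\lambda}\}$.

{\rm(1)} $u\in L^4(\R^{1+2})$, and for $t\ge1$,
\[
 \|(\na-\tfrac{ix}{2t})u(t)\|_2+\|u(t)\|_4^2+\|(n-v)(t)\|_2+\|(n,v)(t)\|_{L^2(\Gamma(t)^c)}\lec t^{-\lambda}.
\]

{\rm(2)} There is a unique $u_+\in H^1(\R^2)$ such that, as $t\to\I$,
\[
 \|u(t)-e^{it\Delta}u_+\|_{H^1(\Gamma(t)^c)}\to0,\qquad \|u(t)\|_{L^2(\Gamma(t))}^2\to m_*:=M-\|u_+\|_2^2 .
\]

{\rm(3)} If $m_*<m_0$, there is a free wave $(n_+,v_+)$ with $\|(n,v)(t)-(n_+,v_+)(t)\|_2\to0$.

{\rm(4)} The solution scatters in $H^1\times L^2\times L^2$ as $t\to\I$ if and only if $m_*=0$.
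\end{thm}

The weight on the wave data cannot be dropped. In particular, the theorem of \cite{GN} is false in two dimensions.

\begin{thm}\label{thm2}
There are a radial Schwartz function $\phi$ and a radial $n_*\in H^\I(\R^2)$ with the following property. For all small $\e>0$, the solution with data $(\e\phi,\e n_*,0)$ admits no $u_+\in L^2$ such that $\|u(t)-e^{it\Delta}u_+\|_{L^2(|x|\ge3t/2)}\to0$.
\end{thm}

\begin{rem}
The standing wave shows that the mass threshold in Theorem \ref{thm1} is sharp. By (1), the mass in $\Gamma(t)$ has radial frequency $1/2+o(1)$, so $m_*\le4E$. Hence for each $M<M_Q$ the wave component scatters whenever $E$ is small.
\end{rem}

\begin{rem}
We do not decide whether $m_*>0$ occurs, so Theorem \ref{thm1} is not an unconditional scattering theorem. We expect that it does occur for $\sigma<1/2$. That class contains waves behaving like $-t^{-1/2}|y|^{-\gamma}$, where $y=|x|-t$ and $\gamma<1$. Such a potential has bound states whose period is much shorter than $t$, and formally they follow it adiabatically. This heuristic plays no role below.
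\end{rem}

\begin{rem}
As in \cite{GN}, we remove the nonresonant interactions by a normal form. The multiplier identities are variants of Merle's virial identity \cite{Me}, written with a potential for $n$ as in \cite{CN}, and of the pseudo-conformal law \cite{GV1}. The asymptotic velocity and the modified free flow come from linear scattering theory \cite{DG}. The proof of Theorem \ref{thm2} ends with a pairing argument like Glassey's \cite{Gl}.
\end{rem}

\section{Reformulation of the system}

In this section we collect the identities that we need. Implicit constants may depend on $\sigma$, on $M_Q-M$ and on bounds for the norms in \eqref{data}. Identities and a priori estimates are derived for smooth decaying solutions, and extend to the others by approximating the data \cite{BC,GTV}. We fix an even $\zeta\in C_c^\I(-2,2)$, nonincreasing on $[0,\I)$, with $\zeta=1$ on $[-1,1]$. We write $r=|x|$ and
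\begin{gather*}
 \rho=|u|^2,\quad j=\im(\bar uu_r),\quad \nu=n+\rho,\quad \psi=\frac1r\int_0^r n(t,s)s\,ds,\\
 c=r/t,\quad D=\p_r-ic/2,\quad D_\pm=\p_r\mp i/2.
\end{gather*}
Then $\dot n+v_r+v/r=0$, $\dot v+\nu_r=0$ and $\dot\psi=-v$. Hardy's inequality gives $\|\psi/r\|_{L^2(r\le R)}\lec\|n\|_{L^2(r\le R)}$. Applying \eqref{GN} and the radial Sobolev inequality to $e^{-ir^2/4t}u$, we get
\begin{equation}\label{GND}
 \|\rho\|_2^2\le 2(M/M_Q)\|Du\|_2^2,\qquad r|u|^2\lec\|u\|_2\|Du\|_2.
\end{equation}
Since $\rho_r=2\re(\bar uDu)=2\re(\bar uD_\pm u)$ and $D_\pm u-Du=i(c\mp1)u/2$, we have
\begin{equation}\label{null}
 |c\mp1||u|\le2|D_\pm u|+2|Du|,\qquad |c\mp1||\rho_r|\le4|D_\pm u||Du|.
\end{equation}
For a Schwartz function $h$, comparing $f(x-y)$ with $e^{-ix\cdot y/2t}f(x)$ in the convolution formula for $h(-i\na)f$ gives
\begin{equation}\label{phase}
 |h(-i\na)f-h(x/2t)f|\lec \big(|x|^{-1}\LR{x}^{-10}\big)*|(\na-\tfrac{ix}{2t})f|+t^{-1}|f|.
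\end{equation}
For weights $b(t,r)$ and $g(t,r)$, with $\dv b=b_r+b/r$, integration by parts over $\R^2$ gives
\begin{equation}\label{mult}
\begin{split}
 \p_t\int bj&=\int b_tj+2b_r|u_r|^2+\tfrac12(\dv b)_r\rho_r+(\dv b)n\rho+bn\rho_r,\\
 \p_t\int bnv&=\int b_tnv+\tfrac12(\dv b)n^2+\tfrac12(b_r-b/r)v^2-bn\rho_r,\\
 \p_t\int g\psi v&=\int g_t\psi v+g(n\nu-v^2)+g_r\psi\nu .
\end{split}
\end{equation}

Away from the origin we use the unknowns
\[
 U=r^{1/2}u,\qquad F_\pm=r^{1/2}(n\pm v)/2.
\]
Their norms and integrals are taken with respect to $dr$ and $dt$. They satisfy
\begin{align}
 (i\p_t+\p_r^2)U&=\big(n-\tfrac1{4r^2}\big)U, & n&=r^{-1/2}(F_++F_-),\label{eqU}\\
 (\p_t\pm\p_r)F_\pm&=\pm\tfrac1{2r}F_\mp\mp\tfrac12r^{1/2}\rho_r, & r^{1/2}\rho_r&=r^{-1/2}\p_r|U|^2-r^{-3/2}|U|^2.\label{eqF}
\end{align}
In the frames moving with velocity $\pm1$, the momentum balance reads
\begin{equation}\label{mom}
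\begin{gathered}
 (\p_t\pm\p_r)\big[\im(\bar UD_\pm U)+F_+^2-F_-^2\big]+\p_r\cT_\pm=\frac{2F_+F_-+n|U|^2}{r}-\frac{|U|^2}{2r^3},\\
 \cT_\pm=2|D_\pm U|^2+2F_\mp^2+n|U|^2-\tfrac12\p_r^2|U|^2 .
\end{gathered}
\end{equation}

Finally we record the normal form. For functions on $\R$ let $P=-i\p_r$ and
\[
 h[f,g](r)=(2\pi)^{-2}\iint h(\xi,\xi')e^{i(\xi-\xi')r}\hat f(\xi)\ba{\hat g(\xi')}\,d\xi d\xi'.
\]
If $\hat h\in L^1$, this is a superposition of products of translates, so it obeys H\"older's inequality with constant $C\|\hat h\|_1$. If $(i\p_t+\p_r^2)U=G$, then
\begin{equation}\label{NF}
\begin{gathered}
 (\p_t\pm\p_r)h[U,U]=-i(\omega_\pm h)[U,U]-ih[G,U]+ih[U,G],\\
 \omega_\pm=(\xi-\xi')(\xi+\xi'\mp1)=(\xi\mp\tfrac12)^2-(\xi'\mp\tfrac12)^2 .
\end{gathered}
\end{equation}

\section{Trace estimates and nonlinear estimates}

For a space-time region $\Omega$ we define
\[
 \|f\|_{X_\pm(\Omega)}=\sup_y\|(1_\Omega f)(t,y\pm t)\|_{L^2_t},\qquad
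 \|f\|_{Y_\pm(\Omega)}=\big\|\sup_t|(1_\Omega f)(t,y\pm t)|\big\|_{L^2_y}.
\]
Then $\|fg\|_{L^2(\Omega)}\le\|f\|_{X_\pm(\Omega)}\|g\|_{Y_\pm(\Omega)}$. We use the one-dimensional smoothing estimate of Kenig, Ponce and Vega \cite{KPV}: if $(i\p_t+\p_y^2)Z=G_1+G_2$ on an interval starting at $t_0$, then
\begin{equation}\label{KPV}
 \|Z_y\|_{L^\I_yL^2_t}\lec\|Z(t_0)\|_{\dot H^{1/2}}+\|G_1\|_{L^1_yL^2_t}+\|G_2\|_{L^1_t\dot H^{1/2}}.
\end{equation}

\subsection{Traces on sound rays}
The first lemma bounds the trace on one ray by the averaged momentum flux.

\begin{lem}\label{lem:strip}
Use the coordinates $(t,y)$ with $y=r\mp t$. Let $\ell\ge1$, and let $S=[t_0,t_1]\times\{|y-y_0|\le2\ell\}$ lie in $\{r\ge\ell\}$. Suppose that $n=n_1+n_2$ on $S$ with
\[
 \ell\|n_1\|_{L^1_yL^\I_t}+\ell^{3/2}\|n_2\|_{L^\I_tL^2_y}\lec1.
\]
Put $\zeta_0=\zeta((y-y_0)/\ell)$ and $\cA=\ell^{-1}\big|\iint_S\zeta_0^2\cT_\pm\big|+\ell^{-3}\|U\|_{L^2(S)}^2$. Then
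\[
 \|D_\pm U(\cdot,y_0)\|_{L^2_t}^2\lec\cA+\|U(t_0)\|\big(\|D_\pm U(t_0)\|+\ell^{-1}\|U(t_0)\|\big),
\]
where the norms at $t_0$ are in $L^2(|y-y_0|\le2\ell)$.
\end{lem}
\begin{proof}
A Galilean transform turns $D_\pm$ into $\p_y$. Let $Z=\zeta_0U$. At each time,
\[
 \int|n||Z|^2dy\le C\ell^{-1}\|Z\|_\I^2+C\ell^{-3/2}\|Z\|_4^2\le\tfrac12\|Z_y\|_2^2+C\ell^{-2}\|Z\|_2^2 .
\]
So the definition of $\cT_\pm$ gives $\|Z_y\|_{L^2(S)}^2+\ell^{-2}\|Z\|_{L^2(S)}^2\lec\ell\cA$, and hence $\|Z\|_{L^2_tL^\I_y}^2\lec\ell^2\cA$. The function $\zeta(2(y-y_0)/\ell)Z$ solves the free equation with a forcing term supported in $S$ and bounded by $C(|nZ|+\ell^{-1}|Z_y|+\ell^{-2}|Z|)$. This term is $O(\cA^{1/2})$ in $L^1_yL^2_t$, and \eqref{KPV} applies.
\end{proof}

\begin{lem}\label{lem:trace}
Let $R$ be large, $|I|\le R$ and $\Omega=I\times[R,\I)$. Then
\[
 \|D_\pm U\|_{X_\pm(\Omega)}+\|r^{1/2}D_\pm u\|_{X_\pm(\Omega)}+\|F_\pm\|_{Y_\pm(\Omega)}\lec1,\qquad \|U\|_{L^4_tL^\I_r(\Omega)}\lec R^{1/8},
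\]
with constants depending only on the bound for the solution in the energy space.
\end{lem}
\begin{proof}
We may assume $|I|\le R/10$, so that rays meeting $\Omega$ stay in $r\ge0.9R$. On $r\ge R/2$, the function $U$ is bounded in $H^1(dr)$ and $\|n\|_{L^2(dr)}\lec R^{-1/2}$. Apply Lemma \ref{lem:strip} with $\ell=R^{1/3}$ and $n_1=0$. Multiply \eqref{mom} by the bounded weight $\ell^{-1}\int_{-\I}^y\zeta_0^2$ and integrate. The momentum density is bounded in $L^1$, and the right side of \eqref{mom} is $O(1/R)$ in $L^1$. Hence $\cA\lec1+R/\ell^3\lec1$. This bounds $D_\pm U$, and also $r^{1/2}D_\pm u=D_\pm U-U/(2r)$.

Next integrate \eqref{eqF} along rays. The quadratic term contributes to the $Y_\pm$ norm at most $CR^{-1/2}\|r^{1/2}D_\pm u\|_{X_\pm}\|U\|_{L^2_{t,r}}\lec1$, and the linear term contributes $O(1)$.

Finally, $(1-\zeta(2r/R))U$ solves the free equation on $\R$ with a forcing term that is $O(R^{-1/2})$ in $L^\I_tL^2_r$. The $L^4_tL^\I_r$ Strichartz estimate on $O(R^{1/2})$ intervals of length $R^{1/2}$ gives the last bound.
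\end{proof}

Away from the front, the same argument gives bilinear estimates with a small factor.

\begin{lem}\label{lem:bil}
Fix $d>0$ and a compact set $K\subset\R^2$ disjoint from $\{|\xi|=1/2\}$. Let $R$ be large, and let $\Box$ be a square of side $\tau\le R/10$ in the $(t,r)$ plane. Let $\Box^*$ be its triple in the $r$ direction, and assume $\Box^*\subset\{t>0,\ R/2\le r\le4R,\ |c-1|\ge d\}$. Put
\[
 e_\Box=\tau^{-1}\iint_{\Box^*}|Du|^2+n^2+v^2\,dxdt.
\]
If $z=e^{it\Delta}z_0$ is radial with $\operatorname{supp}\hat z_0\subset K$, then, with norms in $L^2(\Box;dxdt)$,
\[
 \|(n\pm v)D_\pm u\|^2\lec R^{-1}e_\Box,\qquad \|(|n|+|v|)(|z|+|\na z|)\|^2\lec R^{-1}e_\Box\|z_0\|_2^2.
\]
\end{lem}
\begin{proof}
Integrate \eqref{eqF} along rays and average over the starting time. The second inequality in \eqref{null} and Lemma \ref{lem:trace} give $\|F_\pm\|_{Y_\pm(\Box)}^2\lec e_\Box$. It remains to bound $r^{1/2}z$ and $r^{1/2}z_r$ in $X_\pm(\Box)$. Write $z=(\Delta+\frac14)\ti z$ and $Z=r^{1/2}\ti z$, so that $r^{1/2}z=D_\pm D_\mp Z+Z/(4r^2)$. After a cutoff to $r\gtrsim R$, both $D_\mp Z$ and $\p_rD_\mp Z$ solve the free equation on $\R$, with data $O(\|z_0\|_2)$ and forcing $O(\|z_0\|_2/R)$ in $H^1$. Now use \eqref{KPV} in the moving frame.
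\end{proof}

\subsection{Nonresonant terms}
In the rest of this section $T$ is large and
\[
 A=T^\kappa,\quad R=T/A,\quad \eta=A^{-C_1},\quad N=\eta^{-2},\qquad \Sigma(y)=\{0\le t\le T,\ r\ge t+y\}.
\]
We will choose $C_1\ge1$ large and then $\kappa>0$ small. Exponents denoted by $C$ depend on neither of them. We multiply $U$ and $F_\pm$ by $1-\zeta(4r/R)$, extend them by zero to $r\in\R$, and keep their names. Nothing changes for $r\ge R/2$. Let $G=(i\p_t+\p_r^2)U$. Lemma \ref{lem:trace} on $O(A)$ intervals, together with \eqref{eqU} and \eqref{eqF}, gives on $[0,T]\times\R$
\begin{equation}\label{apriori}
\begin{gathered}
 \|D_\pm U\|_{X_\pm}+\|F_\pm\|_{Y_\pm}\lec A^C,\qquad \|G\|_{L^2}+\|(\p_t\pm\p_r)F_\pm\|_{L^2}\lec A^CT^{-1/8},\\
 \|U\|_{L^4_tL^\I_r}\lec A^CT^{1/8},\qquad \|U\|_{L^2_tL^\I_r}\lec A^CT^{3/8}.
\end{gathered}
\end{equation}

A quantity is \emph{negligible} if it is $O(N^CT^{-\sigma/8})$. A symbol $h$ is \emph{regular} if $\|h\|_{H^k}\lec_kN^{C_k}$ for all $k$. The weighted $L^1$ and $L^2$ norms of its kernel are then bounded by powers of $N$. We write $m\equiv_\pm m'$, or $m[U,U]\equiv_\pm m'[U,U]$, if $m-m'=\omega_\pm h$ with $\|\hat h\|_1\lec N^C$.

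The following criterion will be used repeatedly. Suppose that $m$ and its derivatives are bounded by powers of $N$, and that $m$ is supported where one of $|\xi|$, $|\xi'|$, $|\xi-\xi'|$ is $O(N)$. If $m$ vanishes on the two lines $\xi'=\xi$ and $\xi+\xi'=\pm1$, then $m/\omega_\pm$ is regular, so $m\equiv_\pm0$.

\begin{lem}\label{lem:nonres}
Let $m\equiv_\pm0$.

{\rm(a)} For $y\ge R$ and $t_1\le T$, the integral of $r^{-1/2}F_\pm\,m[U,U]$ over $\Sigma(y)\cap\{t\le t_1\}$ is negligible.

{\rm(b)} If also $\|m[U,U]\|_{L^2}\lec N^CT^{3/8}$, then the solution of $(\p_t\pm\p_r)f=r^{-1/2}m[U,U]$, $f(0)=0$, is negligible in $Y_\pm(\Sigma(R))$.
\end{lem}
\begin{proof}
Let $m=\omega_\pm h$ and $H=h[U,U]$. By \eqref{NF}, $m[U,U]=i(\p_t\pm\p_r)H+H'$ with $H'=h[U,G]-h[G,U]$. Up to factors $N^C$, \eqref{apriori} gives
\[
 \|H\|_{L^\I_tL^2_r}\lec1,\qquad \|H\|_{L^2}\lec T^{3/8},\qquad \|H\|_{L^2_tL^\I_r}+\|H'\|_{L^1_tL^2_r}\lec T^{1/4}.
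\]
For (a), integrate by parts and use $r^{-1/2}\le A^{1/2}T^{-1/2}$. A lateral boundary term appears only for the sign $-$, and there we use $\|F_-(t,t+y)\|_{L^2_t}\lec\|F_-\|_{Y_-}$. Every term is $O(N^CT^{-1/4})$.

For (b), note that backward rays of either family stay in $\Sigma(R)$. The function $f-ir^{-1/2}H$ has negligible data, and its source is negligible in $L^1_tL^2_r$. Also
\[
 \|H\|_{Y_\pm}^2\le\|H(0)\|_2^2+2\|H\|_{L^2}\|(\p_t\pm\p_r)H\|_{L^2}\lec N^CT^{3/4}.\qedhere
\]
\end{proof}

\subsection{Resonant terms}
We now show that almost no sound is created ahead of the front. The auxiliary wave $(n^\flat,v^\flat)$ is zero except in the proof of Theorem \ref{thm2}.

\begin{prop}\label{prop:ext}
Let $(n^\flat,v^\flat)$ be a radial free wave in $L^2\times L^2$ whose components $F^\flat_\pm$ satisfy $\|\p_rF_\pm^\flat(0)\|_{L^2(r\ge s)}\lec s^{-\sigma}$ for $s\ge1$. Assume that \eqref{data} holds for $(u_0,n_0-n^\flat(0),v_0-v^\flat(0))$. Then there is $\kappa>0$ such that for $T\ge1$,
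\[
 \int_{r\ge T+3T^{1-\kappa}}|(n-n^\flat)(T)|^2+|(v-v^\flat)(T)|^2\,dx\lec T^{-\kappa}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the unknowns.} Choose even, nonnegative, bounded regular symbols $g_\pm$ as follows. The symbol $g_+(s)$ is supported in $\eta\le|s|\le2N$, is bounded below on $2\eta\le|s|\le N$, and equals $|s|^{-1/2}$ on $\frac12\le|s|\le\frac32$. The symbol $g_-(s)$ is supported in $\frac14\le|s|\le4N$ and equals $1$ on $\frac12\le|s|\le3N$. Put
\begin{gather*}
 w(\xi)=1_{\xi<1/2}\,g_+(\xi-\tfrac12),\qquad q(\xi)=|\xi-\tfrac12|w(\xi)^2,\\
 w_1(\xi)=1_{\xi<-1/2}\,g_-(\xi+\tfrac12),\qquad w_2(\xi)=1_{\xi<-1/2}\frac{q(\xi)-q(-1-\xi)}{\xi+1/2}.
\end{gather*}
Since $q=1$ on $[-1,0]$, the symbol $w_2$ is supported in $\xi\le-1$, and it is $w$ times a bounded regular symbol. Define
\[
 W=w(P)U,\quad W_i=w_i(P)U,\quad \ti U=\zeta(P/5N)U,\quad F_\pm^\sharp=g_\pm(P/2)F_\pm.
\]
Thus $W$ is the part of $U$ that is slower than the front. For $y\ge R$ set
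\[
 \beta(y)^2=\|D_+W\|_{X_+(\Sigma(y))}^2+T^{-1}\||D_+|^{1/2}W\|_{L^2(\Sigma(y))}^2 .
\]

\emph{Step 2: sound is created only by $W$.} Evaluating symbols on the two resonant lines, the criterion above gives
\[
 g_+(P/2)\p_r|U|^2\equiv_+4\re(\ba{\ti U}D_+W),\qquad g_-(P/2)\p_r|U|^2\equiv_-4\re(\ba{W_1}D_-\ti U).
\]
Apply $g_\pm(P/2)$ to \eqref{eqF}. On $\Sigma(R)$, the commutators with powers of $r$ and with the cutoff are negligible in $L^1_tL^2_r$, and so is the term $r^{-3/2}|U|^2$. The coupling between $F_+$ and $F_-$ is nonresonant. Indeed, let $f=\p_r^{-1}g_\pm(P/2)F_\mp$. By \eqref{apriori},
\[
 \pm\tfrac1{2r}g_\pm(P/2)F_\mp-(\p_t\pm\p_r)\tfrac f{4r}
\]
is negligible in $L^1_tL^2_r$, and $\|f/r\|_{Y_\pm(\Sigma(R))}\lec N^CT^{-1/2}$. The data $F_\pm^\sharp(0)$ are negligible in $L^2(r\ge R)$ by hypothesis. Lemma \ref{lem:nonres}(b) now shows that
\begin{equation}\label{Fbound}
 \|F_+^\sharp\|_{Y_+(\Sigma(y))}+\|F_-^\sharp\|_{Y_-(\Sigma(y))}\le2\varphi(y)+\text{negligible},
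\end{equation}
where $\varphi(y)=\sum_\pm\|(1_{\Sigma(y)}B_\pm)(t,y'\pm t)\|_{L^2_{y'}L^1_t}$ with
\[
 B_+=r^{-1/2}|\ti U||D_+W|,\qquad B_-=r^{-1/2}|D_-\ti U||W_1|.
\]

\emph{Step 3: $W$ is created only by $F^\sharp_\pm$.} We claim that
\begin{equation}\label{Wbound}
\begin{gathered}
 \beta(y)^2\lec\cI(y)+\text{negligible},\\
 \cI(y)=\iint_{\Sigma(y)}r^{-1/2}\big(|F_+^\sharp||\ti U||D_+W|+|F_-^\sharp||D_-\ti U||W_2|\big).
\end{gathered}
\end{equation}
With $s=\xi-\frac12$ and $s'=\xi'-\frac12$, consider the regular symbol
\[
 a(\xi,\xi')=\frac{ss'w(\xi)w(\xi')}{|s+s'|}=\int_0^\I se^{\tau s}w(\xi)\,s'e^{\tau s'}w(\xi')\,d\tau .
\]
The second formula shows that $a[U,U]\ge0$ pointwise. By \eqref{NF},
\begin{equation}\label{flux}
 (\p_t+\p_r)a[U,U]=\p_r|D_+W|^2+2\im a[G,U].
\end{equation}
We integrate this over $\Sigma'=\Sigma(y)\cap\{t\le t_1\}$. The initial term is negligible by \eqref{data}. Since $a(\xi,\xi)=q(\xi)/2$, we have
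\[
 2a[G,U]=G\,\ba{q(P)U}+\p_rh[G,D_+U]
\]
with a regular $h$. The last term integrates to a lateral term bounded by $N^C\|G\|_{L^2}\|D_+U\|_{X_+}$, which is negligible. So is the contribution of $r^{-2}U$ to $G$. What remains is the integral of $r^{-1/2}(F_++F_-)\im(U\ba{q(P)U})$. The criterion gives
\[
 \im(U\ba{q(P)U})\equiv_\pm g_\pm(P/2)H_\pm,\qquad H_+=\im(\ti U\,\ba{iD_+W}),\quad H_-=\re(D_-\ti U\,\ba{W_2}).
\]
Here we used that $iD_+W=|D_+|W$, and that $g_-(\xi+\frac12)=1$ wherever $q(\xi)\ne q(-1-\xi)$. By Lemma \ref{lem:nonres}(a) we may make these replacements.

We then move $g_\pm(P/2)$ onto $F_\pm$. The commutator with $r^{-1/2}$ is negligible. For the commutator with $1_{\Sigma'}$, note that $H_\pm$ is a product of a function of size $N^CT^{3/8}$ in $L^2_tL^\I_r$ and a function of size $N^C$ in $X_+$. A translation by $b$ in $r$ changes $\Sigma'$ by a strip of width $|b|$, which therefore contributes $O(N^CT^{-1/8}|b|^{1/2})$. This is negligible after integration against the kernel of $g_\pm(P/2)$. We have proved
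\[
 \int_0^{t_1}|D_+W(t,t+y)|^2dt+\int_{r\ge t_1+y}a[U,U](t_1)\,dr\le\cI(y)+\text{negligible}.
\]
The difference $a[U,U]-\frac12||D_+|^{1/2}W|^2$ has the form $\p_rh[D_+U,D_+U]$ with $h$ regular, so its integral over $\Sigma(y)$ is $O(N^C)$. Taking $t_1=T$, and also averaging in $t_1$, we obtain \eqref{Wbound}.

\emph{Step 4: induction from $y=\I$.} Let $\e>0$ be a small constant. By conservation of mass,
\[
 \iint_{\Sigma(R)}r^{-1}|\ti U|^2\lec\int_0^T\frac{dt}{R+t}\lec\log A .
\]
Hence we can choose $\I=y_0>y_1=T/\e>y_2>\dots>y_J=R$, with $J\lec_\e\log A$, such that the slabs $S_k=\Sigma(y_k)\setminus\Sigma(y_{k-1})$ satisfy
\begin{equation}\label{slab}
 \iint_{S_k}r^{-1}|\ti U|^2\lec\e\quad(k\ge1),\qquad y_{k-1}\le(1+\e)y_k\quad(k\ge2).
\end{equation}
An incoming ray spends time at most $y_k$ in $S_k$, where $r\ge y_k$. So Lemma \ref{lem:trace} gives $\|D_-\ti U\|_{X_-(S_k)}\lec1$, with no power of $A$.

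Let $\delta^2$ be $A/N^2$ plus a sufficiently large negligible quantity. We claim that
\begin{equation}\label{Wi}
 \|r^{-1/2}W_i\|_{L^2(S_k)}\lec\e^{1/2}\beta(y_k)+\delta\qquad(i=1,2).
\end{equation}
For a regular symbol $\mu$, the decay of its kernel gives
\begin{equation}\label{loc}
 \|\mu(P)f\|_{L^2(S)}\le\|\mu\|_\I\|f\|_{L^2(S)}+CN^C\|f\|_{X_+}
\end{equation}
on any slab $S=\Sigma(y)\setminus\Sigma(y')$. Up to an error $O(1/N)$ in $L^\I_tL^2_r$, coming from frequencies $|\xi|\gtrsim N$, each $W_i$ is a bounded regular multiplier applied to $D_+W$. It is equally such a multiplier applied to $|D_+|^{1/2}W$. The first form gives \eqref{Wi} for $k\ge2$, and the second gives it for $k=1$.

Write $\beta_k,\varphi_k,\cI_k$ for the values at $y_k$. From \eqref{Fbound}, \eqref{slab}, \eqref{Wi} and the Cauchy--Schwarz inequality,
\[
 \varphi_k\le\varphi_{k-1}+C(\e^{1/2}\beta_k+\delta),\qquad \cI_k\le\cI_{k-1}+C(\varphi_k+\delta)(\e^{1/2}\beta_k+\delta).
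\]
Also $\beta_k^2\lec\cI_k+\delta^2$ by \eqref{Wbound}. For small $\e$, the finite quantities $Z_k=\cI_k+\varphi_k^2+\delta^2$ thus satisfy $Z_k\le CZ_{k-1}$, with $Z_0=\delta^2$. Hence $Z_J\lec A^C\delta^2$. Given $C_1$, we take $\kappa$ so small that all negligible quantities in this proof are $O(\eta^4)$. Then
\begin{equation}\label{small}
 \beta(R)+\|F_-^\sharp\|_{Y_-(\Sigma(R))}\lec A^C\eta^2 .
\end{equation}

\emph{Step 5: the sonic frequencies.} Let $q_0(\xi)=\zeta((\xi-\frac12)/4\eta)$ and $U_0=q_0(P)U$. Let $\chi=1-\zeta((r-t)/R)$ for $r\ge t$, and $\chi=0$ for $r<t$. Then
\[
 \p_t\int\chi|U_0|^2=2\int\chi_r\im(\ba{U_0}D_+U_0)+2\im\int\chi\,\ba{U_0}\,q_0(P)G .
\]
The first term on the right contributes $O(\eta A)$ over $[0,T]$. Up to negligible errors, the second contributes the integral of $2\chi r^{-1/2}(F_++F_-)H_0$, where $H_0=\im(U\ba{q_0^2(P)U})$. Since $q_0$ is even about $\xi=\frac12$, we have $H_0\equiv_+0$. We also have $H_0\equiv_-g_-(P/2)H_0$. Lemma \ref{lem:nonres}(a) applies, because $\chi$ is an average of indicators of sets $\Sigma(y)$. We move $g_-(P/2)$ onto $F_-$ at a negligible cost. The resulting term is at most
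\[
 CR^{-1/2}\|F_-^\sharp\|_{Y_-(\Sigma(R))}\|q_0^2(P)U\|_{X_-}\|U\|_{L^2}\lec A^C\eta^2,
\]
as the kernel of $q_0^2(\xi)/(\xi+\frac12)$ is bounded in $L^1$. Thus $\|U_0(t)\|_{L^2(r\ge t+2R)}^2\lec A^C\eta$ for $t\le T$.

\emph{Step 6: conclusion.} Let $o$ be smooth and odd with $o(s)=1$ for $s\ge1$, and put $V_\pm=U-o((P\mp\frac12)/\eta)U$. These functions have frequencies $\xi\le\frac12+\eta$. We split them into multipliers of size $O(1)$ applied to $U_0$, multipliers of size $O(\eta^{-1/2})$ applied to $|D_+|^{1/2}W$, and frequencies $|\xi|\gtrsim N$. Step 5, \eqref{loc} and \eqref{small} then give
\begin{equation}\label{Vsmall}
 \|r^{-1/2}V_\pm\|_{L^2(\Sigma(3R))}^2\lec A^C\eta .
\end{equation}
Moreover $\p_r|U|^2\equiv_\pm2\re(\ba{V_\pm}D_\pm U)$. Indeed, after translation and scaling by $\eta$, the quotient by $\omega_\pm$ is a multiple of
\[
 h(s,s')=\frac{s\,o(s')-s'o(s)}{s^2-s'^2}.
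\]
This function is smooth, and equals $\operatorname{sgn}(ss')/(|s|+|s'|)$ for $|s|,|s'|\ge1$. It satisfies $|\p_s^k\p_{s'}^lh|\lec\LR{s}^{-k-1/2}\LR{s'}^{-l-1/2}$, so $\hat h\in L^1$ by a dyadic decomposition.

The differences $\ti F_\pm=F_\pm-F_\pm^\flat$ solve \eqref{eqF} and obey the bounds in \eqref{apriori}, so Lemma \ref{lem:nonres}(a) holds for them. They satisfy
\[
 \p_t(\ti F_+^2+\ti F_-^2)+\p_r(\ti F_+^2-\ti F_-^2)=-(\ti F_+-\ti F_-)r^{1/2}\rho_r .
\]
Integrate over $\Sigma(3R)$. The lateral flux has the favorable sign, and the initial term is negligible. Up to negligible errors, the source contributes at most
\[
 C\sum_\pm\|\ti F_\pm\|_{Y_\pm}\|D_\pm U\|_{X_\pm}\|r^{-1/2}V_\pm\|_{L^2(\Sigma(3R))}\lec A^C\eta^{1/2}
\]
by \eqref{Vsmall}. This is $O(A^{-1})$ if $C_1$ is large.
\end{proof}

\section{Decay estimates}

From now until the end of Section \ref{sec:pf1} we assume \eqref{data}.

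\subsection{The pseudo-conformal energy}

\begin{prop}\label{prop:decay}
There is $\theta\in(0,1/10)$ such that for $t\ge1$,
\[
 \|Du\|_2^2+\|\rho\|_2^2+\|n-v\|_2^2+\int\min(1,|c-1|)(n^2+v^2)\,dx\lec t^{-2\theta}.
\]
\end{prop}
\begin{proof}
Since $\|xu(t)\|_2\lec1+t$, we have $\|Du\|_2\lec1$, and we may assume that $t$ is large. Let $\delta=\kappa/2$, and let $a>0$ denote a small exponent. Proposition \ref{prop:ext} gives
\begin{equation}\label{ext2}
 \int_{r\ge t}\min(c-1,t^\delta)(n^2+v^2)\,dx\lec t^{-a}.
\end{equation}
By \eqref{data}, Duhamel's formula and Bernstein's inequality, the part of $n(t)$ at frequencies below $\mu\le1$ has $L^2$ norm $O(\mu^\sigma+\mu^2t)$. Its contribution to $\psi$ has the same bound in $L^\I$. The remaining frequencies contribute $O(1/\mu)$ to $\psi$ in $L^2$. Taking $\mu=t^{-2/3}$, we get
\begin{equation}\label{psi}
 \|\psi/t\|_{L^2(r\le3t)}\lec t^{-a}.
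\end{equation}

Let $b=\min(c,t^\delta)$. Let $\gamma(c)$ be a Lipschitz function equal to $\max(\gamma_0,c/2)$ for $c\le1$, to $1/2$ for $1\le c\le2$, and to $0$ for $c\ge3$. The constant $\gamma_0>0$ is small. Define
\begin{gather*}
 K(t)=\int|Du|^2+n\rho+\frac{n^2+v^2}2-bnv+\frac{\gamma(c)}t\psi v\,dx,\\
 \cD(t)=\int|Du|^2+(n-v)^2+(1-c)_+(n^2+v^2)\,dx.
\end{gather*}
We have $|Du|^2=|u_r|^2-cj+c^2\rho/4$ and $\p_t\int r^2\rho=4\int rj$. Conservation of $E$, together with \eqref{mult}, \eqref{ext2} and \eqref{psi}, then gives
\begin{equation}\label{Kdot}
 \dot K=-\frac1t\int2|Du|^2+2n\rho+1_{c\le2}\big(n^2-cnv+\gamma(v^2-n\nu)\big)\,dx+O(t^{-1-a})-Z,
\end{equation}
where $Z=\int(c-b)n\rho_r\,dx$. The integrand of $Z$ is supported in $r\ge t^{1+\delta}$. By \eqref{null} and Lemma \ref{lem:trace},
\[
 \int_T^{2T}|Z|\,dt\lec T^{-(1+\delta)/2}\sum_\pm\|F_\pm\|_{Y_\pm}\|r^{1/2}D_\pm u\|_{X_\pm}\|Du\|_{L^2([T,2T]\times\R^2)}\lec T^{-\delta/2}.
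\]

For $c\ge2\gamma_0$, the terms containing $\rho$ in the integral in \eqref{Kdot} contribute $O(t^{-1/2})$ by \eqref{GND}. The remaining wave terms equal $(1-c)n^2+\frac c2(n-v)^2$ if $c\le1$, and $\frac12(n-v)^2-(c-1)nv$ if $1\le c\le2$. For $c\le2\gamma_0$, the integrand is at least
\[
 2|Du|^2-(1+C\gamma_0)\rho^2+(1-C\gamma_0)\nu^2+\gamma_0v^2/2 .
\]
Since $M<M_Q$, we can fix $\gamma_0$ so that, by \eqref{GND} and \eqref{ext2}, the integral in \eqref{Kdot} is at least $C^{-1}\cD-Ct^{-a}$. The same splitting shows that $C^{-1}\cD-Ct^{-a}\le K\le C\cD+Ct^{-a}$. Hence $\dot K\le-K/(Ct)+Ct^{-1-a}+|Z|$, which implies $\cD\lec t^{-2\theta}$ for some $\theta>0$. Together with \eqref{GND} and \eqref{ext2}, this proves the claim.
\end{proof}

\subsection{The mass near the origin}

\begin{prop}\label{prop:slow}
We have $u\in L^4([1,\I)\times\R^2)$ and $\displaystyle\lim_{\e\to0}\limsup_{t\to\I}\int_{r\le\e t}\rho\,dx=0$.
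\end{prop}

The proof uses two results on the equation
\begin{equation}\label{NLS}
 i\dot\Psi+\Delta\Psi+|\Psi|^2\Psi=0\quad\text{on }\R^{1+2}.
\end{equation}
By \cite{KTV}, every radial solution of mass at most $M<M_Q$ is global, scatters in $L^2$, and satisfies $\|\Psi\|_{L^4_{t,x}}\le C(M)$. By the stability lemma \cite{TVZ}, a function with the same datum that solves \eqref{NLS} on an interval up to an error of size $\e$ in $L^{4/3}_{t,x}$ is close to $\Psi$ there. The distance in $L^4_{t,x}$, and hence in each admissible Strichartz norm, tends to $0$ with $\e$, uniformly over such data and intervals.

\begin{proof}
Put $\delta=\theta/10$ and $\fe=1_{r\le t/2}(|Du|^2+n^2+v^2+\rho^2)$, so that $\int\fe\,dx\lec t^{-2\theta}$. In the first three steps $T$ is large, $J\subset[T,2T]$ is an interval, and
\[
 R_0=T^\delta,\quad R_1=T^{1-2\delta},\quad L=\log T,\qquad \cM_J=\int_J\int\frac{\fe}{R_0+r}\,dxdt .
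\]

\emph{Step 1: gauge transform.} Since $\dot v+\nu_r=0$, there is a real radial function $\varphi$ with $\varphi_r=v$ and $\dot\varphi=-\nu$. The function $\ti u=e^{-i\varphi}u$ satisfies
\[
 (i\p_t+\Delta)\ti u+|\ti u|^2\ti u=-i\dv(\ti u\na\varphi)-ie^{-i\varphi}vu_r=:\mathcal B.
\]
Let $\chi(c)=\zeta(100c)$ and $f=\chi\ti u$. Let $\Pi=\zeta(8|\na|)$, $f_0=\Pi f$ and $f_1=\zeta(50|\na|)f$. Then
\[
 (i\p_t+\Delta)f_0+|f_0|^2f_0=e_1+e_2+e_3,
\]
where, using $\Pi(|f_1|^2f_1)=|f_1|^2f_1$,
\begin{gather*}
 e_1=\Pi(\chi\mathcal B),\qquad e_2=\Pi\big(2t^{-1}\chi'D\ti u+t^{-2}(\chi''+\chi'/c)\ti u\big),\\
 e_3=|f_0|^2f_0-|f_1|^2f_1+\Pi\big(|f_1|^2f_1-|f|^2f+(\chi^3-\chi)\rho\ti u\big).
\end{gather*}
By Proposition \ref{prop:decay} and \eqref{GND},
\begin{equation}\label{e2}
 \|e_2(t)\|_2+\|u(t)\|_{L^4(r\ge t/100)}^4\lec t^{-1-\theta}.
\end{equation}

We estimate $f-f_i$, $i=0,1$, by \eqref{phase}. We have $|Df|\lec\fe^{1/2}(1+|u|)+|u|/t$, where $u$ is bounded in $L^6$. Convolution with $|x|^{-1}\LR{x}^{-10}$ maps $L^{3/2}$ to $L^4$ locally. Hence
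\[
 \|f-f_i\|_{L^4(B(x,1))}^2\lec\Big(\LR{\cdot}^{-10}*\big(\fe+t^{-2}\rho+t^{-2}|\na u|^2\big)\Big)(x).
\]
By radial symmetry, $\LR{\cdot}^{-10}*\fe\lec t^{-2\theta}\LR{r}^{-1}$. It follows that $\|f-f_i\|_2\lec t^{-\theta}$ and
\begin{equation}\label{high}
 \int_J\int\frac{|f-f_i|^2}{(R_0+r)^3}\lec R_0^{-2}\cM_J+T^{-1},\qquad \|f-f_i\|_{L^4(J\times\R^2)}^4\lec T^{-2\theta}R_0\cM_J+T^{-1}.
\end{equation}

\emph{Step 2: a Morawetz estimate.} We claim that
\begin{equation}\label{Mor}
 \cM_J\lec L^C\big(T^{-2\delta}+R_0^{-1}\|f_0\|_{L^2(J;L^\I)}^2\big).
\end{equation}
The region $r\ge R_1$ contributes $O(T^{2\delta-2\theta})$. In $r\le R_1$ we may replace $Du$ by $u_r$, at a cost $O(R_1/T)$. Let
\[
 b=\int_0^r\frac{ds}{\max(R_0,s)},\qquad g=\frac12\Big(\frac br-b_r\Big)=\frac{\log_+(r/R_0)}{2r},
\]
and differentiate $\int\zeta(r/R_1)\big(b(j+nv)-g\psi v\big)dx$. On $r\le2R_1$, the $L^2$ norms of $\na u$, $n$, $v$, $\rho$ and $\psi/r$ are $O(T^{-2\delta})$. So the functional is $O(LT^{-2\delta})$. Terms supported in $R_1\le r\le2R_1$ contribute $O(L^CT^{-2\delta})$ after integration over $J$, and we omit them. By \eqref{mult}, the rest of the derivative is
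\begin{equation}\label{Mdot}
 \int_{r\le R_1}b_r(2|u_r|^2+\nu^2-\rho^2)-g_r\psi\nu+gn\rho+\tfrac12(\dv b)_r\rho_r\,dx .
\end{equation}

Write $\psi=(H-H_\rho)/r$, where $H=\int_0^r\nu s\,ds$ and $H_\rho=\int_0^r\rho s\,ds$. To treat $H$, rescale to $R_0=1$ and let $S=R_1/R_0$. Integration by parts gives
\[
 -\int_1^Sg_rH\nu\,dr=\int_1^S\frac{\log r-1}{2r^3}HH_r\,dr\ge\frac{H(1)^2}4-\int_1^S\frac{H^2}{r^4}dr .
\]
Expanding $\int_1^S(H_r/r-H/r^2)^2dr\ge0$ gives $2\int_1^SH^2r^{-4}dr\le H(1)^2+\int_1^S\nu^2dr$. Also $H(1)^2\le\frac12\int_0^1\nu^2r\,dr$. So the contribution of $H$ to \eqref{Mdot} is at least $-\frac12\int_{r\le R_1}b_r\nu^2dx$.

Let $\Phi=b_r^{1/2}\zeta(r/R_1)u$, so that $\|\Phi\|_2^2\le M/R_0$. By \eqref{GN} and the fundamental theorem of calculus,
\begin{gather*}
 \int_{r\le R_0}b_r\rho^2\le R_0\|\Phi\|_4^4\le\frac{2M}{M_Q}\|\Phi_r\|_2^2,\\
 \int_{R_0\le r\le R_1}\frac{\rho^2}r\le M\sup_{r\ge R_0}|\Phi|^2\lec\|\Phi_r\|_2\|\Phi/r\|_{L^2(r\ge R_0)}.
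\end{gather*}
The other terms in \eqref{Mdot} are supported in $r\ge R_0$, where they are bounded by
\[
 CL\big(r^{-3}H_\rho|\nu|+r^{-1}(|\nu|\rho+\rho^2)+r^{-2}|u||u_r|\big).
\]
We apply Young's inequality, using $M<M_Q$ and $H_\rho\lec1$. This bounds \eqref{Mdot} from below by
\[
 C^{-1}\int_{r\le R_1}\frac{|u_r|^2+\nu^2+\rho^2}{R_0+r}\,dx-CL^4\int_{r\le R_1}\frac{\rho}{(R_0+r)^3}\,dx .
\]
The bound for $v^2$ then follows from the third identity in \eqref{mult} with weight $\zeta(r/R_1)/(R_0+r)$, and Hardy's inequality. Finally, $\rho\le2|f_0|^2+2|f-f_0|^2$ on $r\le R_1$. By \eqref{high}, the second term produces $L^C(R_0^{-2}\cM_J+T^{-1})$, and we absorb the multiple of $\cM_J$. This proves \eqref{Mor}.

\emph{Step 3: the term $e_1$.} Assume that $\cM_J\lec T^{-\delta/2}$ and $\|f\|_{L^4(J\times\R^2)}\lec1$. Let $\{J_k\}$ be a partition of $J$ into intervals, and let $z=\sum_k1_{J_k}\Pi e^{it\Delta}z_k$ with radial $z_k$ and $\sum\|z_k\|_2^2\le1$. We claim that
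\begin{equation}\label{e1}
 \Big|\int_J\int\chi\mathcal B\,\bar z\Big|\lec\int_J\int_{r\le t/50}|v||Du||z|+|v||u|z'\lec T^{-\delta/5},
\end{equation}
where $z'=|\na z|+(c+t^{-1})|z|$. The first inequality is an integration by parts. The Strichartz, local smoothing and Bernstein inequalities give, for $1\le R\le T$,
\[
 \|z\|_{L^4_tL^\I_x}\lec1,\qquad \|z'\|_{L^2(J;(L^2\cap L^4)(r\le R))}\lec R^{1/2}.
\]
On $r\le R_0$ we have $\|\fe^{1/2}\|_{L^2_tL^2_x}^2\lec R_0$ and $\|\fe^{1/2}\|_{L^4_tL^2_x}^4\lec T^{-2\theta}R_0$. By H\"older's inequality, this region contributes $O(R_0T^{-\theta/2})=O(T^{-4\delta})$.

For dyadic $R\ge R_0$, cover the relevant part of $J\times[R,2R]$ by squares $\Box$ of side $R/10$. Then $\sum e_\Box\lec\cM_J+T^{-2\theta}$, where the second term accounts for squares reaching beyond $J$. By \eqref{null}, $|v||u|\lec\sum_\pm|n\pm v|(|D_\pm u|+|Du|)$. Lemma \ref{lem:bil} bounds the contribution of this annulus by
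\[
 CR^{-1/2}(\cM_J+T^{-2\theta})^{1/2}\big(\|Du\|_{L^2}+\|z'\|_{L^2}\big)\lec T^{-\delta/4},
\]
with norms taken over the annulus. There are $O(L)$ annuli, so \eqref{e1} follows.

By duality, \eqref{e1} says that the $L^2$-valued function $\int^te^{-is\Delta}e_1\,ds$ has $2$-variation $O(T^{-\delta/5})$ on $J$. By the embedding $V^2\subset U^p$ for $p>2$ (see \cite{HHK}), the Duhamel integral of $1_Je_1$ has the same bound in every admissible norm $L^p_tL^q_x$ with $p>2$.

\emph{Step 4: continuity argument.} Fix an admissible pair $(p,q)$ with $0<1-2/p\le\delta/4$, and let $\mathcal S=L^4_{t,x}\cap L^p_tL^q_x$. Let $T_0$ be large, and let $\Psi$ solve \eqref{NLS} with $\Psi(T_0)=f_0(T_0)$. This datum is radial with mass at most $M$, so $\|\Psi\|_{\mathcal S}\le C_*$ with $C_*$ independent of $T_0$.

Suppose that $\|f_0\|_{\mathcal S([T_0,T_1])}\le C_*+1$, and split $[T_0,T_1]$ into dyadic intervals $J$. By H\"older's and Bernstein's inequalities, $\|f_0\|_{L^2(J;L^\I)}^2\lec T^{\delta/4}$. Then \eqref{Mor} and \eqref{high} verify the assumptions of Step 3. Summing over $J$ and using \eqref{e2}, we see that the Duhamel integral $d$ of $e_1+e_2$ from $T_0$ is $O(T_0^{-\delta/5})$ in $\mathcal S\cap L^\I_tL^2_x$. By \eqref{e2} and \eqref{high}, $f_0-d$ solves \eqref{NLS} up to an error $O(T_0^{-\delta/5})$ in $L^{4/3}_{t,x}$. The stability lemma gives
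\[
 \|f_0-\Psi\|_{(\mathcal S\cap L^\I_tL^2_x)([T_0,T_1])}=o(1)\qquad(T_0\to\I),
\]
uniformly in $T_1$. By continuity this holds with $T_1=\I$.

Together with \eqref{e2} and \eqref{high}, this gives $u\in L^4$. Since $\Psi$ scatters, its mass in $r\le\e t$ vanishes as $t\to\I$ and then $\e\to0$. Also $\|f-f_0\|_2\to0$, and $|f|=|u|$ for $r\le t/100$. So the double limit in the proposition is $o(1)$ as $T_0\to\I$, and hence it is zero.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

Take $\lambda=\theta/2$. Part (1) follows from Propositions \ref{prop:decay} and \ref{prop:slow} and time reversal.

\subsection{The Schr\"odinger component}
For a function $f$ of the velocity $c$ we have
\begin{equation}\label{vel}
 \p_t\int f(c)\rho\,dx=\frac2t\int f'(c)\im(\bar uDu)\,dx .
\end{equation}
By Proposition \ref{prop:decay} and the bound $\|cu\|_2\lec1$, the distribution of $c$ under $\rho\,dx$ converges to a measure $\mu$ of mass $M$ on $[0,\I)$. Moreover,
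\begin{equation}\label{rate}
 \Big|\int f(c)\rho\,dx-\int f\,d\mu\Big|\lec\|f'\|_\I t^{-\theta}.
\end{equation}
Proposition \ref{prop:slow} gives $\mu(\{0\})=0$. Set $m_*=\mu(\{1\})$. Taking $f=(c-\Lambda)_+^2$ in \eqref{vel}, we see that $\|(c-\Lambda)_+u\|_2$ varies by $O(t_0^{-\theta})$ on $[t_0,\I)$. Hence
\begin{equation}\label{tight}
 \lim_{\Lambda\to\I}\limsup_{t\to\I}\|cu\|_{L^2(c\ge\Lambda)}=0 .
\end{equation}

Let $\chi\in C_c^\I((0,\I)\setminus\{1\})$. Choose a radial $h\in C_c^\I(\R^2)$ which vanishes near $|\xi|=1/2$ and equals $1$ when $2|\xi|\in\operatorname{supp}\chi$. We have
\[
 (i\p_t+\Delta)(\chi(c)u)=\chi nu+O_{L^2}(t^{-1-\theta}).
\]
Let $z=e^{it\Delta}h(-i\na)z_0$ with $z_0$ radial and $\|z_0\|_2=1$. For $T\le t\le2T$, cover the support of $\chi(c)$ by $O(1)$ squares of side comparable to $T$. They have $e_\Box\lec T^{-2\theta}$. By \eqref{null} and Lemma \ref{lem:bil},
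\[
 \int_T^{2T}\!\!\int|\chi nuz|\,dxdt\lec T^{-1/2-\theta}\big(\|z\|_{L^2_{t,x}}+\|Du\|_{L^2_{t,x}}\big)\lec T^{-\theta},
\]
with norms over $[T,2T]\times\R^2$. So $h(-i\na)e^{-it\Delta}(\chi u)$ converges in $L^2$. By \eqref{phase}, $e^{-it\Delta}(\chi u)$ converges as well. Its limit $u_\chi$ is linear in $\chi$ and satisfies $\|u_\chi\|_2^2=\int|\chi|^2d\mu$.

Let $\chi_k$ increase to the indicator of $(0,\I)\setminus\{1\}$. Then $u_{\chi_k}$ converges in $L^2$ to some $u_+$ with $\|u_+\|_2^2=M-m_*$. Put $u^{\rm out}=(1-\zeta(2t^\lambda(c-1)))u$, which equals $u$ outside $\Gamma(t)$. By \eqref{rate} and $\lambda<\theta$,
\[
 \limsup_{t\to\I}\|u^{\rm out}-\chi_ku\|_2^2\le\int_{c\ne1}(1-\chi_k)^2d\mu .
\]
The right side tends to $0$ as $k\to\I$, because $\mu(\{0\})=0$. Thus $e^{-it\Delta}u^{\rm out}\to u_+$ in $L^2$.

We also have $\na u^{\rm out}=\frac{ix}{2t}u^{\rm out}+o_{L^2}(1)$. By \eqref{tight} and \eqref{phase}, the part of $\na u^{\rm out}$ at frequencies above $\Lambda$ is small in $L^2$ for large $\Lambda$ and $t$. So $u_+\in H^1$, and the convergence holds in $H^1$. The mass of a free solution in $\Gamma(t)$ tends to $0$. This proves (2), including uniqueness, and shows that scattering forces $m_*=0$. Conversely, if $m_*=0$, then $u-u^{\rm out}\to0$ in $L^2$. It also tends to $0$ in $H^1$, because $\|D(u-u^{\rm out})\|_2\to0$. Part (4) is thus reduced to part (3).

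\subsection{The wave component}
We use the coordinates $(t,y)$ with $y=r-t$, and extend $F_+$ by zero to $r<0$. Fix a small $m>m_*$, and let $s=\lambda/4$. Let $T$ be large and $L=T^{1-\lambda}$. For $|y|\le4L$ define, with $t$ ranging over $[T,2T]$,
\begin{gather*}
 F^*(y)=\sup_t|F_+(t,y)|,\qquad \Delta F(y)=\sup_t|F_+(t,y)-F_+(T,y)|,\\
 X(y)=\|D_+U(\cdot,y)\|_{L^2_t},\qquad p(y)=T^{-1/2}\|U(\cdot,y)\|_{L^2_t}.
\end{gather*}
Then $\int p^2dy\le m$ and $|p'|\le T^{-1/2}X$. By Proposition \ref{prop:decay}, for $T\le t\le2T$,
\begin{equation}\label{shell}
 \|D_+U\|_{L^2(|y|\le4L)}+\|F_+\|_{L^2(|y|\ge L)}\lec T^{-\lambda},\qquad \|F_-\|_2\lec T^{-2\lambda}.
\end{equation}
Integrate \eqref{eqF} along rays. For $|y|\ge L$ use the second inequality in \eqref{null} and Lemma \ref{lem:trace}. This gives
\begin{equation}\label{DF}
 \Delta F\lec1_{|y|\le L}\,pX+O_{L^2}(T^{-\lambda}).
\end{equation}

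Let $B=1+\|\LR{y}^sF^*\|_{L^2(|y|\le4L)}$, so that $B\lec T^s$. Define $\ell_0\ge T^{1/4}$ by $B\ell_0^{3/2-s}=T^{1/2}$, and put
\[
 \varpi(y)=(\ell_0+|y|)^{-s},\qquad \Xi=\sup_{|y|\le L}\frac{X(y)}{B\varpi(y)}<\I .
\]
We claim that $\Xi^2\lec m$. Take $0\le y_0\le L$; the case $y_0<0$ is the same with left and right exchanged. Apply Lemma \ref{lem:strip} with
\[
 \ell^{3/2}=\frac{T^{1/2}}{B\varpi(y_0)},\qquad n_1=r^{-1/2}F_+,\quad n_2=r^{-1/2}F_- .
\]
Thus $\ell=\ell_0(1+y_0/\ell_0)^{2s/3}$, and so $\varpi(y)\lec\varpi(y_0)$ for $y\ge y_0-2\ell$. The hypothesis of the lemma holds, since
\[
 \|F^*\|_{L^1(|y-y_0|\le2\ell)}\lec B\ell^{1/2}\varpi(y_0),\qquad \ell^{3/2}T^{-1/2-2\lambda}\lec1 .
\]
To bound the flux, multiply \eqref{mom} by $\zeta(y/2L)\,\ell^{-1}\int_{-\I}^y\zeta_0^2$ and integrate. Apart from the flux through the strip and the change of the weighted integral of $F_+^2$, every term is $O(T^{-\lambda})$ by \eqref{shell}. Using \eqref{DF} and $T/\ell^3=B^2\varpi(y_0)^2$, we get
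\[
 X(y_0)^2\lec\int_{y_0-2\ell}^LF^*pX\,dy+mB^2\varpi(y_0)^2+T^{-\lambda}.
\]
The part $|y|\ge\ell_0$ of the integral is $O(m^{1/2}\Xi B^2\varpi(y_0)^2)$. The part $|y|\le\ell_0$ occurs only if $y_0\lec\ell_0$. On that set $|p'|\le\Xi\ell_0^{-3/2}$ and $\int p^2\le m$, so
\[
 p\lec\ell_0^{-1/2}(m^{1/2}+m^{1/3}\Xi^{1/3}).
\]
Also $\|F^*\|_{L^1(|y|\le\ell_0)}\lec B\ell_0^{1/2-s}$. Altogether,
\[
 \Xi^2\lec m^{1/2}\Xi+m^{1/3}\Xi^{4/3}+m+T^{2s-\lambda},
\]
which proves the claim for large $T$.

Now \eqref{DF} gives
\[
 \|\LR{y}^s\Delta F\|_2\lec mB+T^{s-\lambda},\qquad \|\Delta F\|_2\lec BT^{-s/4}+T^{-\lambda}.
\]
Let $B_T=1+\|\min(\LR{y},T)^sF_+(T)\|_{L^2_y}$. For small $m$, the first bound and \eqref{shell} yield $B\lec B_T$ and $B_{2T}\le(1+Cm)B_T$. Hence $B\lec T^{Cm}$. If $Cm<s/4$, the second bound is summable over dyadic $T$. This fixes $m_0$. For $m_*<m_0$ we conclude that $F_+(t,\cdot)$ converges in $L^2_y$ to some $f$, while $F_-\to0$.

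It remains to find a free wave with the same asymptotics. If $f=k'$ with $k\in C_c^\I(\R)$, then the pair $F_+=f(r-t)$, $F_-=k(r-t)/(4r)$ solves the free version of \eqref{eqF} up to $O_{L^2}(t^{-2})$. Duhamel's formula then gives such a wave. These $f$ are dense in $L^2$, and the free flow is unitary, so the general case follows. This proves (3) and (4). \qed

\section{Proof of Theorem \ref{thm2}}

Let $\phi$ be radial with $\|\phi\|_2=1$ and $\hat\phi\in C_c^\I(1<|\xi|<2)$. Let $n_*$ be smooth and radial, with $n_*=1/(r\log r)$ for $r\ge2$. Let $(n^\flat,v^\flat)$ be the free wave with data $(\e n_*,0)$. In $r>t$, the free wave with data $(1/r,0)$ is $(r^2-t^2)^{-1/2}$. Hence Poisson's formula gives, for $5/4\le|x|\le6$ and large $t$,
\begin{equation}\label{tail}
 n^\flat(t,tx)=\frac{\e}{t\log t}\Big((|x|^2-1)^{-1/2}+O(1/\log t)\Big),
\end{equation}
and this expansion can be differentiated in $x$. Define
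\[
 \Theta(t,\xi)=\int_0^tn^\flat(s,2s\xi)\,ds,\qquad z(t)=e^{it\Delta}e^{-i\Theta(t,-i\na)}\phi .
\]
Then $(i\p_t+\Delta)z=n^\flat(t,-2it\na)z$. The Schwartz seminorms of $e^{-it\Delta}z$ grow at most like powers of $\log t$. Therefore $\|z\|_\I+\|Dz\|_2\lec t^{-1}(\log t)^C$, and $z=O(t^{-10})$ in $L^2\cap L^\I$ outside $3/2\le c\le5$.

Proposition \ref{prop:ext} applies uniformly in small $\e$. Together with \eqref{phase} and \eqref{tail}, it gives for large $t$
\[
 |\p_t\LR{u,z}|\le\e\|(n-n^\flat(t,-2it\na))z\|_2\lec\e\,t^{-1-\kappa/3}.
\]
On any fixed bounded time interval, the same derivative is $O(\e^2)$. Since $\LR{u,z}(0)=\e$, the pairing $\LR{u,z}(t)$ has a nonzero limit for all small $\e>0$.

Suppose that $u_+$ as in the theorem exists. Then $\int\hat u_+\ba{\hat\phi}\,e^{i\Theta(t,\xi)}d\xi$ also has a nonzero limit. By \eqref{tail},
\[
 \Theta(t,\xi)-\e(4|\xi|^2-1)^{-1/2}\log\log t
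\]
converges for each $\xi\in\operatorname{supp}\hat\phi$. So the Ces\`aro mean of $e^{i\Theta(t,\xi)}$ in the variable $\log\log t$ tends to $0$. By dominated convergence the limit of the integral must be $0$, a contradiction. \qed

\end{document}
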